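\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Computing Igusa's local zeta function of univariates in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x]$ have degree $d$ and coefficients bounded by $C$. Igusa's local zeta function records the number of roots of $f$ modulo every power of a prime $p$. Dwivedi and Saxena (2020) computed it in polynomial time, and bounded the degree of its numerator by $\tO(d^2\log C)$.

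We compute it in time $(d\log(Cp)\log p)^{1+\eps}$. For fixed $p$ this is almost linear in the size of $f$, even though two roots of $f$ may share $\Omega(d\log_p C)$ digits. The algorithm is deterministic for squarefree $f$. For general $f$ it needs one preprocessing step, independent of $p$, which takes quasi-linear expected time with zero error, or time $\tO(d^2\log C)$ deterministically. We also lower the degree bound to $O(d\log_p(dC)+d)$, which is optimal when $C\ge\max(d,p^2)$.
\end{abstract}

\maketitle

\noindent{\bf MSC Classification:} 11S40, 11Y16, 68W30.

\noindent{\bf Keywords:} Igusa zeta function, Poincar\'e series, root counting, prime power, bit complexity.

\section{Introduction}

Let $f\in\Z[x]$ be nonconstant, let $p$ be a prime, and let $N_k(f)$ be the number of roots of $f$ in $\Z/p^k$. Two generating functions package all these numbers. With $t=p^{-s}$, they are \emph{Igusa's local zeta function} and the \emph{Poincar\'e series},
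\[
Z(t):=\int_{\Z_p}|f(x)|_p^s\,|dx|,\qquad
P(t):=\sum_{k\ge0}N_k(f)\,(t/p)^k=\frac{1-tZ(t)}{1-t}.
\]
Igusa proved that they are rational functions of $t$, in any number of variables \cite{Igusa}. So a single finite expression answers the root-counting problem for every $k$, and one would like to find it quickly.

Z\'u\~niga-Galindo \cite{ZG} did this in polynomial time when $f$ splits over $\Q$, and Cheng, Gao, Rojas and Wan \cite{CGRW} when $Z$ has bounded degree. A single number $N_k(f)$ was then computed in randomized polynomial time by Kopp, Randall, Rojas and Zhu \cite{KRRZ}, and deterministically by Dwivedi, Mittal and Saxena \cite{DMS}. Building on the latter algorithm, Dwivedi and Saxena \cite{DS} computed $Z$ for every $f$ in deterministic polynomial time.

These algorithms work with $f$ at a precision high enough to tell its roots apart. If $f$ has degree $d$ and coefficients bounded by $C$, that precision can be of order $d\log C$ bits. One Taylor shift of $f$ then occupies about $d^2\log C$ bits, while the input has only about $d\log C$. We show how to avoid this loss.

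\smallskip\noindent
{\em For a fixed prime, the Igusa zeta function of a univariate integral polynomial can be computed in time almost linear in the size of the polynomial.}

\subsection{Our results}

Throughout, $d\ge1$ and $C\ge2$, and $\eps>0$ is an arbitrary constant. Time is measured in bit operations on a random access machine, and $\log$ has base $2$. The notation $\tO$ hides powers of logarithms of the parameters $d$, $\log C$, $\log p$ and $k$. We write $\|f\|$ for the sum of the absolute values of the coefficients of $f$, and put
\[
\Lambda:=d\log_p(d\|f\|^2)\;\le\;2d\log_pC+3d\log_p(d+1).
\]
A \emph{short form} of $Z(t)$ is an expression of it as a sum of terms $c\,p^{-j}t^{i}$ and $c\,p^{-j}t^{i}/(p-t^e)$, with the integers $c,j,i,e$ written in binary.

\begin{theorem}\label{thm-main}
Given $f\in\Z[x]$ of degree $d$ with coefficients bounded by $C$, and a prime $p$, a short form of $Z(t)$ with $O(\Lambda+d)$ terms can be computed
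\begin{enumerate}
\item[(a)] for squarefree $f$, deterministically in time $O\big((d\log C+d\log^2p)^{1+\eps}\big)$;
\item[(b)] for every $f$, by a zero-error algorithm in expected time $O\big((d\log(Cp)\log p)^{1+\eps}\big)$;
\item[(c)] for every $f$, deterministically in the time of \textup{(b)} plus $\tO(d^2\log C)$.
\end{enumerate}
Part \textup{(b)} uses $O(\log d)$ random bits in expectation. These bits, and the extra time in \textup{(c)}, are spent on a preprocessing of $f$ that does not involve $p$.
\end{theorem}

The second result determines how large the degree of the answer can be. The bound in \cite{DS} is $\deg A=O(d^2\log_p(dC))$.

\begin{theorem}\label{thm-degree}
One can write $P(t)=A(t)/B(t)$ with $A,B\in\Z[t]$, $\deg B\le d$ and $\deg A\le\Lambda+2d$. Conversely, for every $p$, every $d\ge4$ and every $C=p^{2a}$ with $a\ge1$, there is a squarefree $f$ for which any such numerator has degree at least $(d-1)\log_pC+3$.
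\end{theorem}

\noindent{\bf Remarks. (1)} The short form can be expanded into $A$ and $B$ in time $\tO((\Lambda+d)^2\log p)$. For the examples of Theorem \ref{thm-degree}, the expanded numerator in lowest terms has $\Omega(d^2\log^2C/\log p)$ bits. This is why the output is left unexpanded.

{\bf (2)} The term $d\log^2p$ is what the standard method, a gcd with $x^p-x$, spends on $N_1(f)$ alone.

{\bf (3)} We do not obtain almost linear time for polynomials with repeated roots without using randomness.

\smallskip
Let $v$ be the $p$-adic valuation. For a root $\alpha$ of multiplicity $e_\alpha$, put $\nu_\alpha:=v\big(f^{(e_\alpha)}(\alpha)/e_\alpha!\big)$.

\begin{corollary}\label{cor}
After running Theorem \ref{thm-main}, any $N_k(f)$ is obtained in time $\tO((k+\Lambda+d)\log p)$. Moreover, for $k>\Lambda+d$,
\[
N_k(f)=\sum_{\alpha\in\Z_p,\ f(\alpha)=0}p^{\,k-\lceil(k-\nu_\alpha)/e_\alpha\rceil}.
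\]
\end{corollary}

Thus $d$ and $k$ enter the cost of root counting additively. The formula is that of \cite{DS}, where it is proved beyond a threshold quadratic in $d$.

\subsection{Further remarks \& comparison}

Berthomieu, Lecerf and Quintin \cite{BLQ} find all roots to a given precision $k$ over a local ring. Over power series rings, Neiger, Rosenkilde and Schost \cite{NRS} do so in $\tO(dk)$ operations, apart from root finding in the residue field. By Theorem \ref{thm-degree}, a bound of this shape gives only $d^2\log C$ for the zeta function. The same holds for the local factorization algorithms of \cite{BNS,PW}, whose bounds are at least $d$ times the valuation of the discriminant. Feng and Nir \cite{FN} recently found the \emph{integer} roots of $f$ in nearly optimal time, but those roots have only $O(\log C)$ bits. A deterministic polynomial-time factoring algorithm over $\F_p$ has also been announced \cite{OAI}. We do not use it, since we cannot afford a polynomial overhead.

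The tree that we explore appears, in various forms, in \cite{ZG,BLQ,KRRZ,BD}. For squarefree $f$, a threshold linear in the valuation of the discriminant goes back to S\'andor \cite{Sandor}. Our lower bound is a $p$-adic version of Mignotte's polynomials \cite{Mignotte}. The other borrowed techniques are credited where they are used.

\subsection{Proof idea}

A single root may need $\Omega(d\log_pC)$ digits, but all the roots together need only $O(\Lambda+d)$ digits (Lemma \ref{lem-budget}). A cluster of $m$ roots is described by $O(m)$ Taylor coefficients. So the data that matter have quasi-linear size. There are three obstacles to computing them.

First, Horner's rule spends $d$ long multiplications on each value of $f$. We exploit the fact that the coefficients of $f$ are short. Cutting the arguments into short pieces turns the task into a multipoint evaluation, which the algorithm of Kedlaya and Umans \cite{KU} performs in almost linear time (Lemma \ref{lem-eval}). Each batch of evaluations has to read $f$, so we can afford only a few batches. We therefore cross the tree along paths, after each of which the number of nearby roots has halved (Lemma \ref{lem-walk}).

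Second, we do not find roots modulo $p$. We compute with all the roots of a polynomial at once, and keep the resulting towers of algebras of bounded height (Lemma \ref{lem-each} and Theorem \ref{thm-explore}).

Third, the squarefree part $g$ of $f$ may have much longer coefficients than $f$. We never write it down. We use the short polynomial $u=fg'/g$, and recover local expansions of $g$ from the equation $g'/g=u/f$ (Lemma \ref{lem-look}). Finding $u$ is the preprocessing step.

\section{Preliminaries}

\subsection{Notation related to $f$}

Extend $v$ to $\overline{\Q}_p$, and denote reduction modulo $p$ by a bar. The Mahler measure $M$ is multiplicative, and $1\le M(h)\le\|h\|$ for nonzero $h\in\Z[x]$.

Dividing $f$ by its content $c$ divides $Z$ by $t^{v(c)}$ and lowers $\Lambda$ by at least $v(c)$. So \emph{we assume that $f$ is primitive}. Roots of $f$ are always counted without multiplicity. Let $\cR$ be the set of roots $\alpha\in\overline{\Q}_p$ with $v(\alpha)\ge0$. By Gauss's lemma, for $\alpha\in\cR$,
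\[
\nu_\alpha=\sum_{\beta\in\cR\setminus\{\alpha\}}e_\beta\,v(\alpha-\beta).
\]

Let $g\in\Z[x]$ be the primitive squarefree part of $f$. Summing over all roots, define
\[
u:=\frac{fg'}{g}=\sum_\alpha\frac{f}{x-\alpha}\in\Z[x],\qquad \Sigma:=\sum_{\alpha\ne0}e_\alpha^2 .
\]
The coefficients of $u$ are at most $d\|f\|$ in absolute value. Indeed, let $f=\sum a_kx^k$ and let $\alpha$ be a complex root. The coefficient of $x^i$ in $f/(x-\alpha)$ equals both $\sum_{k>i}a_k\alpha^{k-i-1}$ and $-\sum_{k\le i}a_k\alpha^{k-i-1}$. Use the first expression if $|\alpha|\le1$, and the second otherwise. This way of encoding a factor comes from polynomial factorization \cite{BHKS}.

\subsection{The tree of discs}

A \emph{disc} is a set $D=a+p^j\Z_p\subseteq\Z_p$, with \emph{centre} $a$ and \emph{depth} $j$. If $j\ge1$, we say that $D$ \emph{holds} the root $\alpha$ when $v(\alpha-a)>j-1$. The \emph{weight} $m(D)$ is the number of roots that $D$ holds. We put $m(\Z_p):=d$.

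Let $f_D$ and $g_D$ be $f(a+p^jx)$ and $g(a+p^jx)$, each divided by the largest possible power of $p$. They depend on the chosen centre. The exponent of the power removed from $f$ is the \emph{level} $s(D)$.

Put $z_\alpha=(\alpha-a)/p^j$. Up to a unit, $g_D$ is a product with one factor for each root. That factor is $x-z_\alpha$ if $v(z_\alpha)\ge0$, and $1-x/z_\alpha$ otherwise. The same holds for $f_D$, with exponents $e_\alpha$, and
\begin{equation}\label{eq-level}
s(D)=\sum_{\alpha\in\cR}e_\alpha\min\{j,\,v(\alpha-a)\}.
\end{equation}

\begin{lemma}[Local polynomials]\label{lem-local}
Let $D=a+p^j\Z_p$ have weight $m$.
\begin{enumerate}
\item The polynomials $\bar f_D$ and $\bar g_D$ have the same roots, and $\deg\bar g_D=\#\{\alpha:v(\alpha-a)\ge j\}\le m$. For $b\in\Z_p$, the multiplicity of $\bar b$ in $\bar g_D$ is the weight of $a+p^jb+p^{j+1}\Z_p$.
\item If $j\ge1$ and $D'\subseteq D$ has depth $j+\ell-1$, then $g_{D'}\bmod p^{m\ell+1}$ has degree at most $2m$.
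\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off from the factors. For (2), a root not held by $D$ contributes to $g_{D'}$ a factor $1-x/z$ with $v(1/z)\ge\ell$. So the coefficient of $x^i$ has valuation at least $(i-m)\ell$.
\end{proof}

\begin{definition}[The tree $\cT$]
The top vertex of $\cT$ is $\Z_p$, and it is \emph{inner}. The children of an inner disc $D$ of depth $j$ are its subdiscs of depth $j+1$ and positive weight; let $c(D)$ be their number. A child is \emph{inner} if its weight is at least $2$, and a \emph{leaf} otherwise.
\end{definition}

The tree is finite, because a deep enough disc holds at most one root. By \eqref{eq-level}, the level of a disc of $\cT$ is at least its depth.

\begin{lemma}[Zeta function from the tree]\label{lem-formula}
Each leaf $D$ contains a root of $f$, of multiplicity $e(D):=s(D)-s(\text{parent of }D)$. Every root in $\Z_p$ arises in this way exactly once. Writing $j$ for the depth of $D$,
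\begin{equation}\label{eq-zeta}
Z(t)=\sum_{D\ \mathrm{inner}}\frac{p-c(D)}{p^{j+1}}\;t^{s(D)}+\sum_{D\ \mathrm{leaf}}\frac{p-1}{p^{j}}\cdot\frac{t^{s(D)}}{p-t^{e(D)}}.
\end{equation}
\end{lemma}
\begin{proof}
The set $\Z_p$ is the disjoint union of the leaves and of the $p-c(D)$ maximal subdiscs of weight zero in each inner disc $D$. On these subdiscs $v(f(x))=s(D)$, by Lemma \ref{lem-local}(1). This gives the first sum.

The set of roots held by a disc is stable under Galois conjugation. Hence the root $\alpha$ held by a leaf $D$ lies in $\Q_p$, and so in $D$. By \eqref{eq-level}, $e_\alpha=e(D)$. On $D$ we have $v(f(x))=s(D)+e_\alpha(v(x-\alpha)-j)$, and summing a geometric series gives the term of $D$.
\end{proof}

\subsection{Algorithmic tools}

We use the standard quasi-linear algorithms for multiplication, division by monic polynomials, Taylor shifts, evaluation, interpolation, Chinese remaindering, radix conversion and Hensel lifting. We also use those for gcds and squarefree decomposition over prime fields \cite{GG}. The main external result is the following.

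\begin{theorem}[Kedlaya--Umans {\cite[Sec.~4]{KU}}]\label{thm-KU}
Fix $\mu$ and $\eps$. A polynomial over $\Z/Q$ in $\mu$ variables, of degree less than $\Delta$ in each, can be evaluated at $n$ points deterministically in time $O\big(((\Delta^\mu+n)\log Q)^{1+\eps}\big)$.
\end{theorem}

We fix an unramified extension $\cO$ of $\Z_p$ of degree $\lceil\log_p(d+1)\rceil$, and \emph{test points} $\theta_0,\dots,\theta_d\in\cO$ with distinct residues. If $p>d$ then $\cO=\Z_p$. Otherwise Shoup's deterministic algorithm \cite{Shoup} gives a defining polynomial in time $\sqrt p\,(\log d)^{O(1)}$, which is negligible.

\section{Proof of main results}

\subsection{The total precision needed by the roots}

For $\alpha\in\cR$, let $\delta_\alpha$ be the maximum of $v(\alpha-\beta)$ over $\beta\in\cR\setminus\{\alpha\}$, or $0$ if there is no such $\beta$. Put $\sigma_\alpha:=\nu_\alpha+e_\alpha(\delta_\alpha+1)$. This measures the precision that we spend near $\alpha$.

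\begin{lemma}[Budget]\label{lem-budget}
We have $\sum_{\alpha\in\cR}\nu_\alpha\le\Lambda$ and $\sum_{\alpha\in\cR}\sigma_\alpha\le2\Lambda+d$. Moreover:
\begin{enumerate}
\item every inner disc has level at most $\Lambda+d$;
\item if $D\in\cT$ has depth at least $2$ and holds $\alpha$, then $s(D)\le2\sigma_\alpha$;
\item $\cT$ has $O(\Lambda+d)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=\pm\prod_ef_e^e$, with the $f_e\in\Z[x]$ primitive, squarefree and pairwise coprime. Let $f_e$ have degree $d_e$ and leading coefficient $c_e$, and put $h=f^{(e)}/e!$. The resultant $c_e^{d-e}\prod_{f_e(\alpha)=0}h(\alpha)$ is a nonzero integer. Its absolute value is at most $M(f_e)^d(d^e\|f\|)^{d_e}$.

For a root with $v(\alpha)<0$ we have $v(h(\alpha))\ge(d-e)v(\alpha)$. The valuations of these roots of $f_e$ add up to $-v(c_e)$. Hence
\begin{equation}\label{eq-res}
\sum_{\alpha\in\cR,\ e_\alpha=e}\nu_\alpha\;\le\;d\log_pM(f_e)+d_e\log_p(d^e\|f\|).
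\end{equation}
Since $\prod M(f_e)^e\le\|f\|$ and $\sum ed_e=d$, summing over $e$ gives $\sum\nu_\alpha\le\Lambda$. Next,
$\sum_\alpha e_\alpha\delta_\alpha\le\sum_{\alpha\ne\beta}e_\alpha v(\alpha-\beta)=\sum_\beta\nu_\beta$, which gives the bound on $\sum\sigma_\alpha$.

(1) Let $D=a+p^j\Z_p$ be inner, with $j\ge1$. Let $\alpha$ be a root closest to $a$, and $\beta$ another root held by $D$. Every root $\gamma\neq\alpha$ satisfies $v(\gamma-a)\le v(\gamma-\alpha)$, and $v(\alpha-\beta)>j-1$. By \eqref{eq-level},
$s(D)\le\nu_\alpha+e_\alpha j\le\nu_\alpha+\nu_\beta+e_\alpha\le\Lambda+d$.

(2) As $j\ge2$ and $v(\alpha-a)>j-1$, we have $\min\{j,v(\beta-a)\}\le2\min\{j-1,v(\beta-\alpha)\}$ for all $\beta\in\cR$. So $s(D)\le2(\nu_\alpha+e_\alpha(j-1))$. The parent of $D$ holds $\alpha$ and another root, so $\delta_\alpha>j-2$. The claim follows.

(3) A vertex other than $\Z_p$ is determined by a root $\alpha$ that it holds and by its depth, which is less than $\delta_\alpha+2$.
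\end{proof}

Discs of depth one need a separate estimate. It rests on an archimedean bound for multiplicities, in the spirit of Erd\H{o}s and Tur\'an \cite{ET}.

\begin{lemma}[Multiplicities]\label{lem-mult}
We have $\Sigma\le85\,d\ln\|f\|$.
\end{lemma}
\begin{proof}
We work with the complex roots, and put $H=\ln\|f\|$. For $|z|=1$, let $\mu(z)$ be the sum of $e_\alpha$ over the roots with $|z-\alpha|\le e_\alpha/(8d)$. These roots lie within $\mu(z)/(8d)$ of $z$. On the circle of radius $\mu(z)/d$ about $z$ we have $\ln|f|\le H+\mu(z)$. Jensen's formula gives
\[
\ln|f(z)|\le H+\mu(z)-\mu(z)\ln8\le H-\mu(z).
\]
The mean of $\ln|f|$ on the unit circle is $\ln M(f)\ge0$, so the mean of $\mu$ is at most $H$. A root with $\big||\alpha|-1\big|\le e_\alpha/(16d)$ is counted in $\mu$ on an arc of length at least $e_\alpha/(8d)$. Hence such roots contribute at most $16\pi dH$ to $\Sigma$.

Any other nonzero root has $\big|\ln|\alpha|\big|\ge e_\alpha/(17d)$. The extreme nonzero coefficients of $f$ are integers, so $\sum_{\alpha\ne0}e_\alpha\big|\ln|\alpha|\big|\le2\ln M(f)\le2H$. These roots therefore contribute at most $34dH$.
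\end{proof}

\begin{lemma}[Depth one]\label{lem-one}
Put $s_b=s(b+p\Z_p)$ for $0\le b<p$. Then $\sum_bs_b\le d$ and $\sum_{b\ne0}s_b^2\le\Lambda+(1+\log d)\Sigma$.
\end{lemma}
\begin{proof}
We have $s_b=\sum e_\alpha\omega_\alpha$, summed over the roots held by $b+p\Z_p$, with $\omega_\alpha=\min\{1,v(\alpha-b)\}$. This gives the first bound. Since $\omega_\alpha\omega_\beta\le v(\alpha-\beta)$, it also gives $s_b^2\le\sum(e_\alpha^2+e_\alpha\nu_\alpha)$ over the same roots.

For $b\ne0$ these roots are units, so $\nu_\alpha$ is unchanged when the largest power of $x$ is divided out of $f$. Apply \eqref{eq-res} to that quotient, multiply by $e$, and sum. Over the unit roots we get $\sum e_\alpha\nu_\alpha\le2d\log_p\|f\|+\Sigma\log_pd$.
\end{proof}

\subsection{Degree of the Poincar\'e series -- Proof of Theorem \ref{thm-degree}}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
The degree of each term of \eqref{eq-zeta}, as a rational function, is at most the level of some inner disc. So $Z$ has degree at most $\Lambda+d$, and so does $P=(1-tZ)/(1-t)$. Let $B=\prod(p-t^e)$, over the distinct multiplicities $e$ of the roots in $\Z_p$. Then $\deg B\le d$. Since $Z(1)=1$, the product $A=BP$ is a polynomial, of degree at most $\Lambda+2d$. Multiplying both by a power of $p$ makes them integral.

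For the lower bound take
\[
f=(x-p^a)\,h(x),\qquad h(x)=x-p^a-px^{d-1}.
\]
Its coefficients are bounded by $p^{2a}$. It is squarefree, because $h(p^a)\ne0$ and a common root of $h$ and $h'$ would be a rational number $z$ with $z^{d-2}=1/(p(d-1))$ and $z=p^a(d-1)/(d-2)>1$.

As $\bar h=x$, there is $\beta\in\Z_p$ with $v(h(x))=v(x-\beta)$ on $\Z_p$. Put $\delta=v(p^a-\beta)=1+a(d-1)$. The coefficient of $t^k$ in $P$ is the measure of the set where $v(x-p^a)+v(x-\beta)\ge k$. It equals $p^{-\lceil k/2\rceil}$ for $k\le2\delta$, and $2p^{\delta-k}$ for $k>2\delta$. Thus $P-2p^{\delta+1}/(p-t)$ is a polynomial of degree exactly $2\delta$. Any numerator of $P$ therefore has degree at least $2\delta+1=(d-1)\log_pC+3$.
\end{proof}

In this example, the coefficient of $t^{2i}$ in $(p-t)P$ is $(p-1)p^{-i}$ for $1\le i\le\delta$. This gives the output size stated in Remark (1).

\subsection{Evaluating a short polynomial at long arguments}

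A \emph{tower} of height $k$ and precision $N$ is a ring $(\Z/p^N)[y_1,\dots,y_k]/\langle w_1,\dots,w_k\rangle$, where $w_i(y_1,\dots,y_i)$ is monic in $y_i$ and reduced modulo its predecessors. Its \emph{rank} is $\rho=\prod\deg_{y_i}w_i$, and its \emph{size} is $\rho N\log p$. For bounded $k$, fast multiplication and division give arithmetic in time quasi-linear in the size.

The next lemma adapts the reduction of modular composition to multipoint evaluation \cite{KU,PS,Villard}. We treat the digits of an integer as one more variable.

\begin{lemma}[Batch evaluation]\label{lem-eval}
Fix $k$. Let $F\in\Z[x]$ have degree at most $d$ and coefficients of at most $h$ bits. Suppose we are given a list of towers of height $k$, of total size $S$, and an element $\xi$ in each. Then all the values $F(\xi)$ can be computed deterministically in time $O((dh+S)^{1+\eps})$.
\end{lemma}
\begin{proof}
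Group the towers according to the $i$ with $2^{i-1}<N\le2^i$, and treat the $O(\log S)$ groups separately. Reducing $F$ modulo $p^{2^i}$ if this shortens it, we may assume $h=O(N\log p)$ throughout the group. For each tower put $\tau=\lceil(N\log p)/h\rceil$. Then $\sum\rho\tau=O(S/h)$.

Let $\mu$ be a large constant and $\Delta=\lceil(d+1)^{1/\mu}\rceil$. Write $F(x)=\Phi(x,x^\Delta,\dots,x^{\Delta^{\mu-1}})$, where $\Phi$ has degree less than $\Delta$ in each variable. In each tower compute the powers $\xi^{\Delta^l}$, $0\le l<\mu$. Expanding their coefficients in base $2^h$ gives polynomials $X_l\in\Z[y_1,\dots,y_k,T]$ that represent these powers at $T=2^h$. The $X_l$ have coefficients in $[0,2^h)$ and degree less than $\tau$ in $T$.

It suffices to compute the integral polynomial $\Psi=\Phi(X_0,\dots,X_{\mu-1})$. We then substitute $T=2^h$ and reduce in the tower, which takes $O(\Delta^k)$ multiplications there.

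The coefficients of $\Psi$ are at most $(d+1)2^h(\rho\tau2^h)^{\mu\Delta}$ in absolute value. A Kronecker substitution encodes $\Psi$ as a univariate polynomial of degree less than $E=(\mu\Delta)^{k+1}\rho\tau$. By sieving, find a prime just larger than every $E$. Let $Q$ be its least power exceeding twice every coefficient bound, so that $\log Q=O(\Delta(h+\log(dS)))$.

For each tower, evaluate the encoded $X_l$ at $0,\dots,E-1$ modulo $Q$. Over all the towers, this gives $O(\Delta^{k+1}S/h)$ points of $(\Z/Q)^\mu$. Evaluate $\Phi$ at all of them by one call to Theorem \ref{thm-KU}, and interpolate each $\Psi$. Up to logarithmic factors, the time is $(\Delta^{k+2}(dh+S))^{1+\eps}$. Taking $\mu\ge(k+2)/\eps$ and rescaling $\eps$ proves the lemma.
\end{proof}

\subsection{Computing with roots that we have not found}

We describe our algorithms in a restricted model, so that many copies can be run at once. A \emph{program} works with \emph{residues}, which are elements of $\Z/p^N$ for varying precisions $N$. It also uses integers of $\tO(1)$ bits, and may read the bits of $p$. Its instructions are the following.
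\begin{itemize}
\item An operation on integers, or a branch on whether a residue of precision $1$ is zero. The cost is $1$.
\item Creation of a constant, a ring operation, inversion of a unit, multiplication or exact division by a power of $p$, or lifting to a higher precision. The cost is the largest precision involved.
\item Truncation of a residue. The cost is the new precision.
\item A \emph{round} of queries. The program submits a list of elements of towers and receives the values of $f$ and $u$ at them. The cost is the sum of $\rho N$ over the list.
\end{itemize}
A lifting instruction may return \emph{any} lift, and all our bounds hold whichever lifts are returned. We can still treat a residue as an element of $\Z_p$, by always lifting the longest version obtained so far.

The standard fast algorithms for polynomials are programs of quasi-linear cost. So is the computation of the valuation and leading digit of a residue, by bisection. Independent programs can be run \emph{side by side}: their costs add, and they share their rounds.

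Suppose that $u$ is known and that the towers have bounded height. Store residues in base $p$. By Lemma \ref{lem-eval}, a program of cost $T$ with $\tO(1)$ rounds then runs in time
\begin{equation}\label{eq-time}
O\big((d\log C+T\log p)^{1+\eps}\big).
\end{equation}

Call a monic polynomial $w$ \emph{split} if $\bar w$ is a product of distinct linear factors. Then $(\Z/p^N)[y]/\langle w\rangle\cong(\Z/p^N)^{\deg w}$, by evaluation at the roots of $w$. The following lemma is a version of the directed evaluation of van der Hoeven and Lecerf \cite{HL2}.

\begin{lemma}[For each root]\label{lem-each}
Let $w\in(\Z/p^N)[y]$ be split of degree $r\le d$, and let $a\in(\Z/p^N)[y]/\langle w\rangle$ have values $a_1,\dots,a_r$. Suppose every run of a program $\Pi$ on input $a_i$ costs at most $T_i$, where $T_i\ge N$, and has at most $R$ rounds. Then there is a program that finds a factorization $w=\prod w_l$ and, for each $l$, the results of runs of $\Pi$ at the roots of $w_l$. These runs have the same integer outputs, and their residue outputs are given as polynomials modulo $w_l$.

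This program has cost $\tO(\sum T_i)$ and at most $R(1+\log r)$ rounds. Its towers are higher by one than those of $\Pi$.
\end{lemma}
\begin{proof}
Regard $w$ as a polynomial over $\Z_p$, doubling its precision whenever more is needed. In one \emph{pass} we run the $r$ copies of $\Pi$ together. The copies being followed are the roots of an \emph{active} factor $w_*$, initially $w$. A residue is stored as a polynomial of degree less than $r$, whose values at these roots are the residues of the individual copies.

To execute an instruction at precision $N'$, Hensel-lift $\bar w_*$ to a factor of $w$ modulo $p^{N'}$, reduce the operands, and work in $(\Z/p^{N'})[y]/\langle w_*\rangle$. Lifting, truncation and division by powers of $p$ act on the coefficients. In a query, $w_*(y)$ becomes the first relation of the tower. Each instruction is thus simulated at $\tO(r)$ times its cost.

At a branch, a gcd splits $\bar w_*$ into the factor where the tested residue vanishes and the factor where it does not. We continue with the larger and set the other aside. If now $\deg w_*\le r/2$, we set $w_*$ aside too and abandon the pass. If instead the pass reaches the end of $\Pi$, then $w_*$ is one of the $w_l$; we output it at the largest precision used.

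More than $r/2$ copies execute every instruction of the pass. So these instructions cost at most $(2/r)\sum T_i$ in total, and the pass costs $\tO(\sum T_i)$. The factors set aside have degree at most $r/2$. We lift them to precision $N$ and reduce $a$ modulo each, at cost $\tO(rN)$. Then we treat them recursively and side by side, restarting $\Pi$. The recursion has at most $1+\log r$ layers, each of cost $\tO(\sum T_i)$.
\end{proof}

\subsection{Walking along a path}

We first show how to see the polynomial $g$ locally, using only queries to $f$ and $u$.

\begin{lemma}[Local expansion]\label{lem-look}
Let $D=a+p^j\Z_p\in\cT$ have level $s$, and let $K,L\ge1$ be given. Programs with $\tO(1)$ rounds do the following.
\begin{enumerate}
\item If $\bar g_D$ has fewer than $K$ distinct roots, compute $s$ at cost $\tO(K(s+1))$.
\item If $g_D\bmod p^L$ has degree less than $K$, compute it up to a unit at cost $\tO(K(s+L))$.
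\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a test point $\theta$ we have $v(f(a+p^j\theta))\ge s$, with equality exactly when $\bar g_D(\bar\theta)\ne0$. Equality holds for one of the first $\min(K,d+1)$ test points. Query them at precisions $1,2,4,\dots$ until some value is nonzero. This gives $s$, and a point $\theta$ attaining it.

(2) Take this $\theta$, and put $G(X)=g_D(\theta+X)/g_D(\theta)\in1+X\cO[X]$ and $\xi=a+p^j(\theta+X)$. Then
\[
G'/G=p^{j}u(\xi)/f(\xi),
\]
and $p^{-s}f(\xi)$ is a unit of $\cO[[X]]$. Let $\kappa=\lceil\log K\rceil$. One query in $\cO[X]/\langle p^{s+L+\kappa^2},X^K\rangle$ gives $G'/G$ modulo $\langle p^{L+\kappa^2},X^K\rangle$.

We recover $G$ by Newton iteration. Let $G_i$ be its truncation modulo $X^i$, and write $G=G_i(1+E)$ with $E\in X^i\cO[[X]]$. Then $E'\equiv G'/G-G_i'/G_i\pmod{X^{2i-1}}$. Integrating gives $G$ modulo $X^{\min(2i,K)}$. It involves division by integers less than $K$, and so loses at most $\kappa$ digits. After $\kappa$ steps we know $G$ modulo $\langle p^L,X^K\rangle$, which is all of $G\bmod p^L$. Finally, substitute $X=x-\theta$ and divide by a unit coefficient.
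\end{proof}

Now we cut $\cT$ into paths. If $D$ is a leaf or has depth at most $1$, its \emph{path} is $D$ alone. Otherwise its path is the chain $D=D_0\supset D_1\supset\dots\supset D_\lambda$ of all its subdiscs of weight greater than $m(D)/2$. These do form a chain, by Lemma \ref{lem-local}(1), and they are all inner. The \emph{successors} of $D$ are the children of discs on its path that are not themselves on the path.

The \emph{heads} are $\Z_p$ and, recursively, the successors of heads. Their paths partition $\cT$. From depth $2$ on, a successor has at most half the weight of its head. So each root is held by at most $\log d+2$ heads.

A \emph{family} is a set of heads with a common depth $j\ge1$, a common weight, and a common level of their parents. It is given by these three integers, a split polynomial $w$ of precision $j$, and a polynomial $a$ modulo $w$ whose values are centres of the heads, one for each. Its \emph{degree} is $\deg w$.

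\begin{lemma}[Walk]\label{lem-walk}
There is a program \textsc{Walk} with $\tO(1)$ rounds that takes a head $D$, with its weight and its parent's level. It outputs the terms of \eqref{eq-zeta} for the path of $D$, and the successors of $D$, grouped into one family for each parent and weight. Its cost is at most a number $W(D)$, which also bounds the sum of the depths of $D$ and its successors, and
\[
\sum_{D\ \mathrm{head}}W(D)=\tO(\Lambda+\Sigma+d\log p).
\]
\end{lemma}
\begin{proof}
Suppose we know $\bar g_{D'}$ for a disc $D'=a+p^i\Z_p$. A squarefree decomposition, followed by gcds with $x^p-x$, gives for each weight a split polynomial whose roots $y$ index the children of that weight. Their centres are $a+p^iy$. This yields $c(D')$ and the families, at cost $\tO((i+\log p)\deg\bar g_{D'})$. So the task is to find the levels and the polynomials $\bar g_{D'}$ along the path.

\smallskip\noindent
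{\em The top and the leaves.} For $\Z_p$, use Lemma \ref{lem-look}(2) with $K=d+1$ and $L=1$. For a leaf, use Lemma \ref{lem-look}(1) with $K=2$. By Lemmas \ref{lem-budget}(2) and \ref{lem-one}, these cases cost $\tO(\Lambda+d\log p)$ in total.

\smallskip\noindent
{\em Inner discs of depth one.} Let $D=b+p\Z_p$. If $\bar b\ne0$, query $f(b+pX)$ modulo $\langle p^N,X^N\rangle$ for $N=1,2,4,\dots$ until it is nonzero. The omitted coefficients are divisible by $p^N$, so this finds $s(D)$. By \eqref{eq-level}, $\deg\bar g_D\le s(D)$, so Lemma \ref{lem-look}(2) applies with $K=s(D)+1$ and $L=1$. The cost is $\tO(s(D)^2)$.

If $\bar b=0$, each nonzero root with $v(\alpha)\ge1$ adds at least $1$ to the valuation of the lowest nonzero coefficient of $f$. So we may take $K=2+\lfloor\log_p\|f\|\rfloor$, at cost $\tO(\Lambda+d)$. By Lemma \ref{lem-one}, depth one costs $\tO(\Lambda+\Sigma+d\log p)$ in total.

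\smallskip\noindent
{\em Inner discs of depth $j\ge2$.} Put $m=m(D)$ and $S=s(D_\lambda)$. By \eqref{eq-level},
\[
S\ge m(D_\lambda)(j+\lambda-1)>m(\lambda+1)/2.
\]
We show in three steps that the cost is $\tO(mS+m\log p)$.

\emph{Step 1: finding $D_\lambda$.} Let $\ell$ be a power of two. Suppose we know $G=g_{D_i}\bmod p^{m\ell+1}$ up to a unit, and that $\deg G\le2m$. We can then advance to $D_{\min(i+\ell,\lambda)}$ by the following recursion, which is in the style of Alekhnovich's algorithm (see \cite{NRS}).

If $\ell=1$, look in the squarefree decomposition of $\bar G$ for a root of multiplicity greater than $m/2$. There is at most one, and so it lies in $\F_p$. If $\ell>1$, first advance $\ell/2$ steps using $G\bmod p^{m\ell/2+1}$. Unless the path has ended, this gives $b$ such that $D_{i+\ell/2}$ corresponds to $x\in b+p^{\ell/2}\Z_p$. Lift $b$ and form $G(b+p^{\ell/2}x)$. By \eqref{eq-level} applied to $g$, its content has valuation at most $m\ell/2$. Dividing by the content leaves $g_{D_{i+\ell/2}}$ modulo $p^{m\ell/2+1}$, and we recurse again. The recursion costs $\tO(m^2\ell)$.

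Now let $\ell=1,2,4,\dots$ in turn. Compute $g_{D_{\ell-1}}\bmod p^{m\ell+1}$ by Lemma \ref{lem-look}(2) with $K=2m+1$, as Lemma \ref{lem-local}(2) permits, and advance $\ell$ steps. Stop when the path ends. Every $\ell$ used is at most $\lambda+1$, so the cost is $\tO(mS)$.

\emph{Step 2: the reductions.} Take a centre $a$ of $D_\lambda$ as the centre of every $D_i$. For each power of two $\ell\le\lambda+1$, recompute $g_{D_{\ell-1}}\bmod p^{m\ell+1}$ with this centre, and find the valuations and leading digits of its coefficients. For $\ell-1\le i\le\min(2\ell-2,\lambda)$ we have $g_{D_i}=p^{-\kappa}g_{D_{\ell-1}}(p^{i-\ell+1}x)$ with $\kappa\le m\ell$. So each $\bar g_{D_i}$ is read off, up to a scalar, in $O(m)$ instructions.

Put $m_i=m(D_i)$. For $i<\lambda$ we have $\bar g_{D_i}=x^{m_{i+1}}h_i$ with $h_i(0)\ne0$ and $\deg h_i\le m_i-m_{i+1}$. Put $h_\lambda=\bar g_{D_\lambda}$. Then $\sum\deg h_i\le m$. The successors of $D$ correspond to the roots of the $h_i$ in $\F_p$. So their families are formed at cost $\tO(mS+m\log p)$.

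\emph{Step 3: the levels.} Suppose $1\le i\le\lambda-2$ and $m_i=m_{i+2}$. Then no root satisfies $j+i-1<v(\alpha-a)\le j+i+1$. By \eqref{eq-level}, $s(D_i)$ is the mean of $s(D_{i-1})$ and $s(D_{i+1})$. Only $O(m)$ indices $i$ are not of this kind. For those, use Lemma \ref{lem-look}(1) side by side, with $K=\deg h_i+2$, at total cost $\tO(mS)$. The other levels follow by linear interpolation.

Finally, $D_\lambda$ holds more than $m/2$ roots, so Lemma \ref{lem-budget}(2) gives $mS\le4\sum\sigma_\alpha$, summed over the roots held by $D$. Each root is held by at most $\log d+2$ heads. The total over all heads of this kind is therefore $\tO(\Lambda+d\log p)$.
\end{proof}

\subsection{Exploring the whole tree}

Applying Lemma \ref{lem-each} inside itself at every head would pile up about $\log d$ logarithmic overheads. To limit the nesting we merge small extensions, as in the accelerated towers of \cite{HL1}.

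\begin{theorem}\label{thm-explore}
Given $f$, $u$ and $p$, the terms of \eqref{eq-zeta} can be computed deterministically in time $O\big((d\log C+\Sigma\log p+d\log^2p)^{1+\eps}\big)$.
\end{theorem}
\begin{proof}
Put $\eta=\lceil d^\eps\rceil+1$. If $p\le\eta^2$, let \textsc{Walk} break its families into single heads by trying all residues. This multiplies its cost by $O(\eta^2)$.

We define a program \textsc{Explore}, which takes a family of degree $r$ and returns the terms of all the discs of $\cT$ inside its heads. It applies Lemma \ref{lem-each} to the following program $\Pi$.
\begin{quote}
Run \textsc{Walk} on the given head. Run \textsc{Explore}, side by side, on each resulting family of degree greater than $\eta/r$; call these calls \emph{nested}. Return all the terms found, and the remaining families.
\end{quote}
The terms returned for a factor $w_l$ are counted $\deg w_l$ times.

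A family returned for $w_l$ is a polynomial $w'(y,z)$ together with a centre $a'(y,z)$, of some precision $j'$. It describes $\rho=\deg w_l\cdot\deg_zw'\le\eta$ heads. They are indexed by the $\rho$ distinct points of $\F_p^2$ where $\bar w_l=\bar w'=0$. We \emph{merge} them into one family.

If $p\le\eta^2$, all families have degree $1$ and there is nothing to do. Otherwise, all but at most $\binom\eta2$ values $c\in\F_p$ make $y+cz$ injective on these points. For such a $c$, the first $\rho$ powers of $y+cz$ are a basis of $(\Z/p^{j'})[y,z]/\langle w_l,w'\rangle$. Try $c=0,1,\dots$, testing this modulo $p$. Linear algebra then gives the split characteristic polynomial of $y+cz$, and expresses $a'$ in the basis. The cost is $\eta^{O(1)}j'$. Finally, \textsc{Explore} calls itself on the merged families, side by side. These calls take place outside Lemma \ref{lem-each}, and are not nested.

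The whole algorithm runs \textsc{Walk} on $\Z_p$ and \textsc{Explore} on the resulting families. Each head is accounted for once, so the output is \eqref{eq-zeta}.

\smallskip\noindent
{\em Nesting.} The \emph{mass} of a family is its degree times its weight. It is at most $d$, and does not increase from a call to the calls it makes. Suppose a family of degree $r$ and weight $m$ makes a nested call on one of degree $r'$ and weight $m'$. Then $r'm'\le m$ and $rr'>\eta$, so $m'<rm/\eta$. A family nested one step further lies inside a single disc of weight at most $m'$, so its mass is less than $rm/\eta$. Thus two nestings divide the mass by $\eta$, and the nesting depth is at most $2/\eps+2$. In particular, all the towers have bounded height.

\smallskip\noindent
{\em Cost.} We claim that a call of \textsc{Explore} has $\tO(1)$ rounds and cost $\eta^{O(1)}\tO(\sum W(D))$, summed over the heads inside its discs. Here the exponent of $\eta$ is absolute. We use induction on the remaining nesting depth.

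Consider the call together with the non-nested calls descending from it. They form at most $\log d+2$ generations, and each call uses Lemma \ref{lem-each} once. The families that $\Pi$ explores by nested calls depend only on its head and on $r$, and not on the lifts. So the induction hypothesis supplies the bounds $T_i$ for that lemma, and every head is charged in just one of these bounds. A merge is charged to one of the merged heads, whose depth $j'$ is counted in $W$. Hence each layer of nesting multiplies the cost and the number of rounds by $\tO(1)$, which proves the claim.

By Lemma \ref{lem-walk}, the total cost is $\tO(d^{O(\eps)}(\Lambda+\Sigma+d\log p))$. Now apply \eqref{eq-time}, note that $\Lambda\log p=O(d\log(dC))$, and rescale $\eps$.
\end{proof}

\subsection{Preprocessing a polynomial with repeated roots}

It remains to compute $u$. We may assume $d\ge2$. In this subsection a bar denotes reduction modulo an auxiliary prime $q$.

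Call $q$ \emph{admissible} if $q>d$ and $q$ does not divide the leading coefficient of $f$. Then $\bar f$ has $r_q:=d-\deg\gcd(\bar f,\bar f')\le\deg g$ distinct roots. Call $q$ \emph{good} if moreover $r_q=\deg g$, that is, if $q$ does not divide the discriminant of $g$. By Mahler's bound \cite{Mahler}, this discriminant is at most $d^dM(g)^{2d-2}$ in absolute value. So at most $\beta:=\lceil d\log(d\|f\|^2)\rceil$ primes above $d$ fail to be good.

To avoid errors we must certify that a prime is good, without lifting a gcd to full precision. We do this by repeated squaring of a residual, as in high-order lifting \cite{Storjohann}. The basis $\zeta_k$ below is essentially that of Birch and Merriman \cite{BM}.

\begin{lemma}[Certifying a prime]\label{lem-test}
One can decide deterministically, in time $\tO(d\log(qC))$, whether an admissible prime $q$ is good.
\end{lemma}
\begin{proof}
Put $F=f'$ and $n=d-1$, and let $b$ be the leading coefficient of $F$. Represent the elements of $\Q[x]/\langle F\rangle$ by polynomials of degree less than $n$. For such an $R$, let $|R|$ be the operator norm of multiplication by $R$, with respect to $\|\cdot\|$. We need two facts.

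(i) For $0\le k<n$, write $F=x^{n-k}\zeta_k+F_0$ with $\deg F_0<n-k$. Then $\zeta_k$ acts by an integer matrix, and $|\zeta_k|\le\|F\|$. Indeed, if $U=x^{n-k}U_1+U_0$ is split in the same way, then $\zeta_kU\bmod F=\zeta_kU_0-U_1F_0$.

(ii) If $R$ and $U$ have degree less than $n$, the quotient of $RU$ by $F$ has norm at most $n|R|\,\|U\|$. Indeed, this quotient is the polynomial part of $U\cdot R/F$. For $0\le i<n$, the coefficient of $x^{-i-1}$ in $R/F$ is $1/b$ times a coefficient of $x^iR\bmod F$, and so is at most $|R|$ in absolute value.

Put $\Gamma=d^2\|f\|$, and let $Q$ be the least power of $q$ with $Q\ge4\Gamma$. A \emph{digit} is an element $V=\sum c_k\zeta_k$ with integers $0\le c_k<Q$. By (i), $|V|\le Q\Gamma$. Since $\zeta_k/F=x^{k-n}+O(x^{-n-1})$, every class modulo $\langle F,Q\rangle$ contains a digit, found by one series division and one multiplication.

Let $H=b^2f\bmod F\in\Z[x]$. As $q>d$, the cofactor of $\gcd(\bar f,\bar F)$ in $\bar F$ is coprime to $\bar f$. So this gcd lifts to a monic factor $G^*$ of $F$ over $\Z_q$, and
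\[
\Z_q[x]/\langle F\rangle=\cA_0\times\cA_1,\qquad \cA_0=\Z_q[x]/\langle G^*\rangle,
\]
with $H$ a unit in $\cA_1$. The monic polynomial $G=\gcd(f,F)$ divides $G^*$, and $F/G$ is coprime to $f$. Comparing degrees gives two cases. If $q$ is good, then $G^*=G$ and $H=0$ in $\cA_0$. If $q$ is not good, then $G^*$ has a root $z$ with $f(z)\ne0$.

\smallskip\noindent
{\em The sequence for a good prime.} Define
\[
R_0=V_0/Q,\qquad R_{i+1}=(R_i^2-V_{i+1})/Q,
\]
where the digits satisfy $V_0\equiv(1,0)$ and $V_{i+1}\equiv(0,R_i^2)$ modulo $Q$ in $\cA_0\times\cA_1$. By induction, the second component of $R_i$ lies in $\cA_1$, and $|R_i|\le2\Gamma$. By (i), $y_i:=HR_i\bmod F$ has coefficients in $\Z[1/q]$. If $q$ is good, both components of $y_i$ are integral. So $y_i\in\Z[x]$, and $\|y_i\|\le2\Gamma\|H\|=Q^{O(1)}$. By construction,
\begin{equation}\label{eq-check}
F\mid Qy_0-HV_0,\qquad F\mid QHy_{i+1}-y_i^2+H^2V_{i+1}\qquad\text{in }\Q[x].
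\end{equation}
Let $U_1,U_2,U_3$ be the quotients of $R_iH$, $R_iy_i$ and $V_{i+1}H$ by $F$. The second quotient in \eqref{eq-check} is $y_iU_1-HU_2+HU_3$. By (ii), both quotients in \eqref{eq-check} have norm $Q^{O(1)}$. By Gauss's lemma, they become integral when multiplied by $b$.

\smallskip\noindent
{\em The test.} We store only $y_i$ and $V_i$, and work modulo $Q^c$ for a large absolute constant $c$. From $y_i$ we obtain the second component of $R_i$ as $y_i/H$. This gives $V_{i+1}$, and then the second component of $R_{i+1}$ modulo $Q^{c-1}$. We take for $y_{i+1}$ the lift of $(0,HR_{i+1})\bmod Q^{c-1}$ with the smallest coefficients; $y_0$ is found in the same way. We check \eqref{eq-check} by computing $b$ times each quotient modulo $Q^c$, lifting it, and multiplying back over $\Z$. We accept if the checks succeed up to the first index $i$ with $2^i>\beta$. This takes the stated time, and a good prime is accepted.

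Suppose that a prime which is not good is accepted. Let $z$ be as above, and put $\rho_i=y_i(z)/H(z)$. By \eqref{eq-check},
\[
\rho_0=V_0(z)/Q,\qquad\rho_{i+1}=(\rho_i^2-V_{i+1}(z))/Q.
\]
The number $z$ is $q$-integral and $V_0(z)$ is a unit, so $v_q(\rho_i)\le-2^i$. As $y_i(z)$ is $q$-integral, we get $v_q(f(z))\ge2^i>\beta$. On the other hand, the primitive minimal polynomial of $z$ divides $F$, so all its roots are $q$-integral. Its resultant with $f$ is a nonzero integer of absolute value at most $\|F\|^d\|f\|^d\le2^\beta$. Hence $v_q(f(z))\le\beta$, a contradiction.
\end{proof}

\begin{lemma}[Computing $u$]\label{lem-u}
The polynomial $u$ can be computed with zero error in expected time $\tO(d\log C)$, using $O(\log d)$ random bits in expectation. It can also be computed deterministically in time $\tO(d^2\log C)$.
\end{lemma}
\begin{proof}
For a good prime, $\bar g$ is the squarefree part of $\bar f$ up to a scalar, so $\bar u=\bar f\bar g'/\bar g$ can be computed from $\bar f$. The coefficients of $u$ are at most $d\|f\|$. So any $\gamma:=\lceil\log(2d\|f\|)\rceil+1$ good primes determine $u$.

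Let $J=O(d)$ be the least power of two with $J\ge4\beta/\gamma$. Sieve the first $2\gamma J$ primes above $d$, and cut them into $J$ blocks of $2\gamma$ primes. At most a quarter of the blocks contain fewer than $\gamma$ good primes. Using remainder trees, we find $r_q$ for all the admissible primes of one block in time $\tO(d\log C)$.

Pick a random block and keep its admissible primes with the largest $r_q$. If there are at least $\gamma$ of them, apply Lemma \ref{lem-test} to one. If it is good then all of them are, and Chinese remaindering gives $u$. Otherwise try again. Each attempt succeeds with probability at least $3/4$.

For the deterministic version, process all the blocks and keep the primes with the largest $r_q$ overall.
\end{proof}

\subsection{Computing the zeta function -- Proof of Theorem \ref{thm-main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
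By Lemma \ref{lem-budget}(3), the expression \eqref{eq-zeta} is a short form with $O(\Lambda+d)$ terms. If $f$ is squarefree, then $u=f'$ and $\Sigma\le d$, so Theorem \ref{thm-explore} gives (a). In general, $\Sigma=O(d\log(dC))$ by Lemma \ref{lem-mult}. Lemma \ref{lem-u} and Theorem \ref{thm-explore} then give (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The number $p^{-k}N_k(f)$ is the sum of the coefficients of $t^i$ in $Z$ over $i\ge k$. An inner disc contributes $(p-c(D))p^{-j-1}$ if $s(D)\ge k$, and nothing otherwise. A leaf contributes $p^{-j-\max\{0,\lceil(k-s(D))/e(D)\rceil\}}$. Collect these contributions by their exponent of $p$, which is $O(k+\Lambda+d)$. One radix conversion then gives $N_k(f)$ in the stated time.

If $k>\Lambda+d$, then $k$ exceeds the level of every inner disc. So only the leaves contribute, and each has $k>s(D)-e(D)$. The leaf containing $\alpha$ has $s(D)=\nu_\alpha+e_\alpha j$, and so contributes $p^{-\lceil(k-\nu_\alpha)/e_\alpha\rceil}$.
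\end{proof}

To obtain the expansion in Remark (1), compute $N_k(f)$ in this way for all $k\le\Lambda+2d$, and multiply the truncated series by $B$.

\section{Conclusion}

For a fixed prime, the root counts of $f$ modulo all the powers of $p$ can be computed together in almost the time needed to read $f$. We have not removed the randomness from this bound when $f$ has repeated roots. By Theorem \ref{thm-explore}, it would suffice to compute $fg'/g$ deterministically in almost linear time.

Theorem \ref{thm-degree} also leaves two gaps. One is a factor of about $2$ between the upper and lower bounds for large $C$. The other is the term $d\log_pd$, which matters only when the coefficients are small.

\end{document}
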